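\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib,setspace}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\finex}{\hfill$\blacktriangle$}

\begin{document}

\title{Auctions as Experiments: A Coupling Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose an outsider watches the bids in an auction in order to learn a state that the buyers already know. Which auction teaches him the most? Frick, Iijima, Ishii, and Wu (2026) prove that first-price bids are more accurate, in Lehmann's sense, than the bids of any standard auction whose bid distributions have monotone likelihood ratios. We give a short proof of their theorem. A bid in a higher state can be generated as the maximum of a bid in a lower state and an independent draw. This coupling reduces the theorem to revenue equivalence and one pointwise inequality between payments. The proof needs only reverse hazard-rate dominance of bids.

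\medskip
\noindent{\it Keywords:} first-price auction, Lehmann order, coupling, reverse hazard rate.
\end{abstract}

\onehalfspacing

\section{Introduction}

Suppose that the buyers in an auction know the state of the market and an outside observer does not. Their bids then serve the observer as signals about the state, and the quality of these signals depends on the rules of the auction. \citet{fiiw}, henceforth FIIW, show that the first-price auction is best for the observer. Its bids are more accurate, in the sense of \citet{lehmann}, than those of any standard auction whose bid distributions satisfy the monotone likelihood-ratio property (MLRP). The theorem covers payment rules that charge losers and that depend on the whole profile of bids.

In this paper, we prove the theorem by a coupling that never needs to examine the form of the payment rule. Section~\ref{sec:model} recalls the model, and Section~\ref{sec:analysis} develops the argument in two steps. First, by revenue equivalence, a buyer's first-price bid equals her expected payment per unit of winning probability in any other standard auction (Lemma~\ref{lem:re}). So the task is to show that, at a fixed bid, this ratio rises with the state.

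Second, we generate each rival's bid in a high state as the larger of her low-state bid and an independent random \emph{floor}. If all floors lie below the buyer's own bid, she keeps her rank and pays at least as much as in the low state. Otherwise she loses, and pays at least zero. Thus, in the high state, her winning probability is multiplied by exactly the probability that all floors lie below her bid, and her expected payment is multiplied by at least that probability (Lemma~\ref{lem:coupling}). The theorem follows (Theorem~\ref{thm:main}). The Appendix contains complete proofs.

\subsection{Related Literature}

The model, the theorem, and the idea of comparing formats through revenue equivalence are due to FIIW. Their proof (Appendix A.3) expands the expected payment as a sum over the buyer's possible ranks and shows that two factors in each term are monotone in the state. One factor is a ratio of rank probabilities, which they analyze through the densities of uniform order statistics. The other is a conditional expected payment, for which they use the Markov property of order statistics and stochastic comparisons of truncated distributions. Two states with non-overlapping bid supports require a further argument, which they outline. The coupling replaces all of these steps.

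The closest precursor of Lemma~\ref{lem:coupling} is in FIIW's online appendix on auctions without the MLRP. In Step 2 of the proof there, they show that an expected payment per unit of winning probability rises with the state, using the reverse hazard-rate ordering of first-price bids. That argument can be adapted to give the inequality in our lemma, but it again proceeds rank by rank, with the Markov property and two truncated measures. What we add is the direct proof by coupling.

Our two tools are classical, and we derive both for completeness. Revenue equivalence goes back to \citet{myerson} and \citet{riley}. Writing a distribution that dominates another in the reverse hazard-rate order as that of a maximum of independent variables is folklore in reliability theory. See \citet[Section 1.B]{shaked} for this order and \citet{maskin} for its use in asymmetric auctions.

Finally, \citet{awaya} and \citet{ditillio} also apply Lehmann's order to auctions. They study the information carried by prices and order statistics, and we do not use their results.

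\section{Model}\label{sec:model}

\noindent{\bf Environment.} We adopt the setting of FIIW. One good is sold to $n\geq2$ buyers with quasi-linear utility. The buyers all know the state $\theta\in\Theta\subseteq\mathbb R$, and each knows her own value. Given $\theta$, values are i.i.d.\ with cdf $F_\theta$ on a bounded interval $I_\theta=[\underline v_\theta,\overline v_\theta)\subseteq\mathbb R_+$, with a density that is continuous and positive in the interior. Monotonicity is meant in the weak sense unless we say otherwise.

\medskip
\noindent{\bf Auctions.} In a \textbf{\textit{standard auction}} $\psi=(\psi_1,\ldots,\psi_n)$, buyers submit sealed bids in $\mathbb R_+$ and are ranked from the highest bid to the lowest, with ties broken arbitrarily. The first-ranked buyer gets the good, and the buyer of rank $\ell$ pays $\psi_\ell(b_1,\ldots,b_n)$. Each $\psi_\ell$ is nonnegative, symmetric, and increasing, and a buyer who bids zero pays nothing.

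For each state, fix a symmetric equilibrium $b^\psi_\theta:I_\theta\to\mathbb R_+$ that is continuous and strictly increasing. As in FIIW, we consider only auctions that have such equilibria. Let $G^\psi_\theta$ be the cdf of one buyer's bid. It is continuous, and it is strictly increasing on its support, which is an interval. In particular, any given bid ties with probability zero.

In the first-price auction, the equilibrium is \citep[Chapter 2]{krishna}
\begin{equation}\label{eq:fpa}
b^{\rm 1st}_\theta(v)=v-\frac{\int_{\underline v_\theta}^vF_\theta(w)^{n-1}\,dw}{F_\theta(v)^{n-1}},\qquad b^{\rm 1st}_\theta(\underline v_\theta)=\underline v_\theta .
\end{equation}
Write $Q_\theta=(G^{\rm 1st}_\theta)^{-1}$ for the quantile function of first-price bids, where $Q_\theta(0)$ and $Q_\theta(1)$ are the endpoints of their support. Then $Q_\theta$ is continuous and increasing on $[0,1]$, and $Q_\theta(F_\theta(v))=b^{\rm 1st}_\theta(v)$.

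\medskip
\noindent{\bf Accuracy order.} Fix $\psi$ and abbreviate $G_\theta=G^\psi_\theta$. Following \citet{lehmann}, $G^{\rm 1st}$ is \textbf{\textit{more accurate}} than $G^\psi$ if
\begin{equation}\label{eq:acc}
Q_\theta(G_\theta(b))\geq Q_{\theta'}(G_{\theta'}(b))\qquad\text{for all }\theta>\theta'\text{ and }b\in\mathbb R_+ .
\end{equation}

The family $(G_\theta)$ satisfies the \textbf{\textit{MLRP}} if it has densities with $g_\theta(y)g_{\theta'}(z)\leq g_\theta(z)g_{\theta'}(y)$ whenever $\theta>\theta'$ and $y<z$. Integrating this inequality over $y\leq s<z\leq t$ and adding $G_\theta(s)G_{\theta'}(s)$ to both sides yields \textbf{\textit{reverse hazard-rate dominance}}:
\begin{equation}\label{eq:rh}
G_\theta(s)\,G_{\theta'}(t)\leq G_\theta(t)\,G_{\theta'}(s)\qquad\text{for all }\theta>\theta'\text{ and }s<t.
\end{equation}
This is the only consequence of the MLRP that we use.

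\section{Analysis}\label{sec:analysis}

\subsection{Payments and First-Price Bids}

Take a buyer who bids $b$ in auction $\psi$ against rival bids $y=(y_1,\ldots,y_{n-1})$. Absent ties with $b$, her rank is $\ell=1+\#\{j:y_j>b\}$, and she pays $\pi(b,y)=\psi_\ell(b,y)$. Let $P_\theta(b)\in[0,\infty]$ be the expectation of this payment when the rival bids are i.i.d.\ draws from $G_\theta$. She then wins with probability $G_\theta(b)^{n-1}$. The first lemma is revenue equivalence, in a form that also covers bids that no type submits.

\begin{lem}\label{lem:re}
For every state $\theta$ and bid $b$,
\[
P_\theta(b)\geq G_\theta(b)^{n-1}\,Q_\theta(G_\theta(b)),
\]
with equality if $0<G_\theta(b)<1$.
\end{lem}

In words, an equilibrium bid buys its winning probability at the same expected cost as in the first-price auction, and no deviation is cheaper.

\subsection{Payments across States}

The second lemma compares the same bid in two states. It makes no use of incentives.

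\begin{lem}\label{lem:coupling}
Suppose that (\ref{eq:rh}) holds, and let $\theta>\theta'$. There is a cdf $H$ such that, for every bid $b$,
\[
G_\theta(b)=H(b)\,G_{\theta'}(b)\qquad\text{and}\qquad P_\theta(b)\geq H(b)^{n-1}P_{\theta'}(b).
\]
\end{lem}

Here $H$ is the distribution of the floors from the Introduction, and $H(b)^{n-1}$ is the probability that no rival's floor exceeds $b$.

\subsection{Main Result}

We can now state Theorem~1 of FIIW, with a weaker hypothesis.

\begin{thm}\label{thm:main}
Let $\psi$ be a standard auction whose equilibrium bid distributions satisfy the MLRP, or merely (\ref{eq:rh}). Then $G^{\rm 1st}$ is more accurate than $G^\psi$.
\end{thm}

\noindent{\bf Illustration of Theorem~\ref{thm:main}.} By Lemma~\ref{lem:re}, the two sides of (\ref{eq:acc}) are expected payments per unit of winning probability, at least for bids submitted in both states. By Lemma~\ref{lem:coupling}, moving from $\theta'$ to $\theta$ multiplies the winning probability by $H(b)^{n-1}$ and the payment by at least this factor. Hence the ratio goes up.

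The coupling also displays the two features to which FIIW attribute the advantage of the first-price auction. Our bound on the high-state payment discards two amounts. When all floors are below $b$, it discards the extra payment caused by higher rival bids, which is zero if a buyer's rank and own bid determine what she pays. When some floor is above $b$, it discards a loser's payment, which is zero if only the winner is charged. In the first-price auction, both amounts vanish.

\begin{rem}[{\bf Hypotheses}]
FIIW also impose the MLRP on the value distributions $(F_\theta)$, which the proof does not use. Their Remark~4 notes that (\ref{eq:rh}) suffices when each buyer's payment depends only on her own and lower-ranked bids. Theorem~\ref{thm:main} shows that it suffices for every standard auction. \finex
\end{rem}

\appendix
\section{Appendix: Proofs}

\subsection{Proof of Lemma~\ref{lem:re}}

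We drop the subscript $\theta$. Let $U(v)$ be the equilibrium payoff of value $v$ in auction $\psi$. This type wins with probability $F(v)^{n-1}$. Payments are nonnegative and a zero bid is free, so $0\leq U(v)\leq vF(v)^{n-1}$, and thus $U(\underline v)=0$. Since no two types $v<w$ gain by imitating each other,
\[
(w-v)F(v)^{n-1}\leq U(w)-U(v)\leq(w-v)F(w)^{n-1}.
\]
Hence $U(v)=\int_{\underline v}^vF(w)^{n-1}\,dw$. By (\ref{eq:fpa}) and optimality, every $v\in I$ and every bid $b$ therefore satisfy
\[
v\,G(b)^{n-1}-P(b)\leq U(v)=F(v)^{n-1}\bigl[v-Q(F(v))\bigr],
\]
with equality if $b=b^\psi(v)$. Given $b$, choose $v^*\in[\underline v,\overline v]$ with $F(v^*)=G(b)$. Letting $v\to v^*$ gives $P(b)\geq G(b)^{n-1}Q(G(b))$. If $0<G(b)<1$, then $b=b^\psi(v^*)$, so equality holds. \qed

\subsection{Proof of Lemma~\ref{lem:coupling}}

Letting $t\to\infty$ in (\ref{eq:rh}) shows that $G_\theta\leq G_{\theta'}$. Above the lower endpoint of the support of $G_{\theta'}$, the ratio $H=G_\theta/G_{\theta'}$ is continuous, is increasing by (\ref{eq:rh}), and tends to $1$. Extend $H$ by its right limit at that endpoint and by $0$ below it. Then $H$ is a cdf, and $G_\theta=HG_{\theta'}$ everywhere, since $G_\theta$ vanishes wherever $G_{\theta'}$ does.

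Draw $Y_1,\ldots,Y_{n-1}$ from $G_{\theta'}$ and $Z_1,\ldots,Z_{n-1}$ from $H$, all independently, and set
\[
X_j=\max\{Y_j,Z_j\}.
\]
The $X_j$ are i.i.d.\ with cdf $HG_{\theta'}=G_\theta$. Fix $b$. Almost surely, no $X_j$ or $Y_j$ equals $b$. Let $E$ be the event that $Z_j\leq b$ for all $j$. On $E$, we have $X_j>b$ if and only if $Y_j>b$, so the bid $b$ has the same rank $\ell$ against $X$ as against $Y$. Since $X\geq Y$ and $\psi_\ell$ is increasing, $\pi(b,X)\geq\pi(b,Y)$ on $E$. Off $E$, we have $\pi(b,X)\geq0$. Thus, almost surely,
\[
\pi(b,X)\geq\mathbf 1_E\,\pi(b,Y).
\]
The event $E$ is independent of $Y$ and has probability $H(b)^{n-1}$, so taking expectations gives $P_\theta(b)\geq H(b)^{n-1}P_{\theta'}(b)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The MLRP implies (\ref{eq:rh}). Fix $\theta>\theta'$ and take $H$ from Lemma~\ref{lem:coupling}. If $0<G_\theta(b)<1$, then Lemma~\ref{lem:re} at $\theta$, Lemma~\ref{lem:coupling}, and Lemma~\ref{lem:re} at $\theta'$ give, in turn,
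\[
Q_\theta(G_\theta(b))=\frac{P_\theta(b)}{G_\theta(b)^{n-1}}\geq\frac{H(b)^{n-1}P_{\theta'}(b)}{\bigl(H(b)\,G_{\theta'}(b)\bigr)^{n-1}}=\frac{P_{\theta'}(b)}{G_{\theta'}(b)^{n-1}}\geq Q_{\theta'}(G_{\theta'}(b)).
\]
All denominators are positive because $H(b)G_{\theta'}(b)=G_\theta(b)>0$. This proves (\ref{eq:acc}) in the interior of the support of $G_\theta$, and by continuity on the whole support. As $b$ falls below the support, the left side of (\ref{eq:acc}) stays constant and the right side decreases. As $b$ rises above the support, both sides stay constant, since $1=G_\theta(b)\leq G_{\theta'}(b)$ from the upper endpoint on. So (\ref{eq:acc}) holds for every $b$. \qed

\end{document}
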